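# Accounts without resets: √T regret in online Markov decision processes with bandit feedback and unknown transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online Markov decision process of Even-Dar, Kakade and Mansour with bandit feedback. There are $S$ states, $A$ actions, adversarial losses, and one trajectory of $T$ steps with no resets. We assume only that every policy mixes in $\tau$ steps. The previous $\sqrt T$ bound for this problem requires known transitions and a positive lower bound on all stationary probabilities. We remove both requirements. A model-free algorithm has regret $\tilde O(\tau^4\sqrt{SAT})$, which is optimal in $S$, $A$ and $T$ up to logarithms. It adapts the accounts of Dani and Hayes: costs withheld from rarely sampled choices create negative regret, which pays for the errors in estimating those choices. For known transitions we also determine the minimax regret, $\tilde\Theta(\sqrt{S(A+\tau)T})$.

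## 1. Problem and results

There are $S$ states, $A\ge2$ actions, and a transition kernel $P$. An oblivious adversary fixes loss functions $\ell_1,\dots,\ell_T$ from state–action pairs to $[0,1]$, where $T\ge2$. At step $t$ the learner sees $s_t$, chooses $a_t$, and observes only $\ell_t(x_t)$, where $x_t=(s_t,a_t)$. Then $s_{t+1}\sim P(\cdot\mid x_t)$.

A *policy* is a stationary randomized policy, and $P_\pi$ is its state transition matrix. The regret is
$$R_T=\mathbb E\sum_{t=1}^T\ell_t(x_t)-\min_\pi\mathbb E^\pi\sum_{t=1}^T\ell_t(x_t).$$
Our only assumption is that the learner knows an integer $\tau\ge1$ such that
$$\mathrm{TV}\big(P_\pi^\tau(s,\cdot),P_\pi^\tau(s',\cdot)\big)\le\tfrac12\qquad\text{for all }\pi,s,s'.\tag{M}$$
This holds if every policy has mixing time at most $\tau$. It also follows from the one-step contraction by $e^{-1/\tau}$ assumed in [2, 3]. Some states may be transient or unreachable.

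### Previous results

- With known $P$ and full information, Even-Dar, Kakade and Mansour [2] obtained $\tilde O(\tau^2\sqrt T)$.
- With known $P$ and bandit feedback, Neu, György, Szepesvári and Antos [3] obtained $\tilde O(\sqrt{\tau^3AT/\beta})$. They assume that every policy gives every state stationary probability at least $\beta>0$. Necessarily $\beta\le1/S$, and the bound is vacuous once some policy can avoid some state.
- Dick, György and Szepesvári [4] removed the analogous assumption for episodic problems. For continuing problems, the bandit bounds I know that do not involve $\beta$ have order at least $T^{2/3}$ and need known $P$ [5, 6]. Dai, Luo and Chen [6] note that the work on infinite-horizon adversarial MDPs all assumes known transitions.
- The *episodic* problem with unknown transitions was recently solved with optimal dependence on $S$ [7, 8], and also on the horizon [9, 10]. That model resets the state after every episode.

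Mixing cannot simply be dropped: communicating MDPs can force regret $\tilde\Omega(T^{2/3})$ [11].

### New results

**Theorem 1 (unknown transitions).** Under (M), the algorithm of Section 3, which does not know $P$, has
$$R_T=O\big(\tau^4\sqrt{SAT}\,\log^3T\big).$$

**Theorem 2 (known transitions).** Under (M), if $P$ is known, the algorithm of Section 5 has
$$R_T=O\big(\sqrt{S(A+\tau)T}\,\log T\big).$$

**Theorem 3 (lower bound).** Let $S\ge96$, $\tau\ge4\log_2S$ and $T\ge S(A+\tau)$. There is a kernel satisfying (M) on which every learner, even one that knows the kernel, has
$$R_T=\Omega\big(\sqrt{S(A+\tau)T}/\log^{3/2}T\big)$$
for some loss sequence.

All implied constants are absolute. To my knowledge, Theorem 1 is the first $\sqrt T$ bound for this problem with unknown transitions. Theorem 2 improves on [3] even when $\beta=1/S$, and Theorem 3 shows that it is tight up to logarithms. I do not claim that the power of $\tau$ in Theorem 1 is optimal.

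### The idea

Dani and Hayes [1] stop charging an arm's observed costs to its weight when the arm's probability falls below a barrier. The withheld costs go into an *account*. This is negative regret against that arm, and it pays for the errors in estimating that arm. It costs the learner little, because the arm is rarely played.

We likewise withhold a fraction of every cost at a rarely visited pair, and all of it below a barrier. In an MDP, the account must also pay for the errors at every state that the *comparator* visits. In an episodic problem, one can declare the rest of the episode free upon reaching a rare pair. In a continuing problem the comparator keeps entering and leaving the rare region, and credit earned on entry can be cancelled on exit.

We therefore use an account that is *quadratic* in the probability of avoiding rare pairs. Its balance against any comparator contains a Dirichlet form, in which entries and exits both count positively. Mixing implies that no comparator can stay in the rare region for long, so this form covers the errors (Lemmas 1 and 6).

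Several other ingredients have antecedents. Exponential weights at each state comes from [2], and propagated exploration bonuses from [12]. Slowly changing policies and windows of length inversely proportional to the visit probability appear in [7, 8]. Count-based epochs and survival discounts appear in [8]. Last observed losses serve as predictions in [13].

## 2. Preliminaries

Write $p(h)$ for the mean of a function $h$ under a distribution $p$. The symbol $\lesssim$ hides an absolute constant.

By (M), each policy $\pi$ has a unique stationary state distribution $\nu_\pi$. Any two initial distributions are within total variation $2^{-\lfloor n/\tau\rfloor}$ after $n$ transitions. Put
$$\mu_\pi(s,a)=\nu_\pi(s)\pi(a\mid s),\qquad N=\tau\lceil3\log_2T\rceil,\qquad\varepsilon=T^{-3}.$$
Thus $N$ transitions mix to within $\varepsilon$.

Fix an optimal comparator $\pi^*$, with stationary distributions $\nu^*$ and $\mu^*$. Summing the mixing bound gives
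$$R_T\le\mathbb E\sum_t\big[\ell_t(x_t)-\mu^*(\ell_t)\big]+2\tau.\tag{1}$$

**Lemma 1 (a rare set is not a trap).** Suppose that $\nu_\pi(U^c)\le1/(8\tau)$ for some policy $\pi$ and set of states $U$. Then from every state, $\pi^*$ visits $U$ at one of the times $0,\dots,\tau$ with probability at least $1/4$.

*Proof.* Let $\pi'$ equal $\pi$ on $U$ and $\pi^*$ elsewhere. Started from $\nu_\pi$, policy $\pi$ stays in $U$ at all times $0,\dots,\tau$ with probability at least $1-(\tau+1)/(8\tau)\ge3/4$. These paths have the same probabilities under $\pi'$.

Now apply (M) to $\pi'$. From every state, $\pi'$ is in $U$ at time $\tau$ with probability at least $3/4-1/2$. Until $U$ is first visited, $\pi'$ and $\pi^*$ agree. ∎

## 3. The algorithm for unknown transitions

Let $C_0$ be a sufficiently large absolute constant, and set
$$m=2N+1,\quad W=\Big\lceil\frac{\sqrt{SAT}}m\Big\rceil,\quad\kappa=C_0\ln T,\quad M=1024N\tau^2,\quad\eta=\frac1{2MmW}.$$
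A *round* consists of $m$ consecutive steps, whose pairs we label $y_{-N},\dots,y_N$. An *epoch* consists of $W$ rounds, numbered $k=1,\dots,W$. The policy starts uniform and carries over between epochs.

**At the start of an epoch,** let $\pi_1$ be the current policy. Let $n(x)$ be the number of rounds in the previous epoch with $y_0=x$, taking $n\equiv0$ in the first epoch. With $\kappa/0=\infty$, define
$$g(x)=\min\{1,\kappa/n(x)\},\qquad r(x)=1-g(x),$$
$$b(s)=\sum_a\pi_1(a\mid s)g(s,a),\qquad\sigma(s,a)=r(s,a)^2\,(1-b(s)).$$
Here $g(x)$ is the fraction of cost withheld at $x$. Call $x$ *active* if $r(x)>0$. Set to zero the tables $\Lambda^0,\Lambda^1,B,G$, indexed by pairs, and the table $F$, indexed by states.

**In round $k$,** let $\Lambda_k,B_k,G_k,F_k$ be the contents of $\Lambda^{k\bmod2},B,G,F$ at the start of the round.

1. Define $c_k(x)=r(x)\Lambda_k(x)$ and $Z_k(x)=r(x)\big(B_k(x)+MG_k(x)\big)$.
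2. Play $\pi_k$ for $m$ steps.
3. If $k\ge2$, pick a uniformly random step $t$ of the round and overwrite $\Lambda^{k\bmod2}(x_t)\leftarrow\ell_t(x_t)$.
4. With $s$ the state of $y_0$, overwrite
$$B(y_0)\leftarrow\sum_{i=0}^Nc_k(y_i),\qquad G(y_0)\leftarrow F_k(s)\prod_{i=1}^N\sigma(y_i),\qquad F(s)\leftarrow\prod_{i=0}^{N-1}\sigma(y_i).$$
5. At every state, set $\pi_{k+1}(a\mid s)\propto\pi_k(a\mid s)e^{-\eta Z_k(s,a)}$.

Each table entry holds its latest sample, and no transition model is built. The algorithm stores $O(SA)$ numbers.

## 4. Proof of Theorem 1

Put $\xi=\kappa SA/W$. Then
$$TM\xi\le\kappa Mm\sqrt{SAT}=O\big(\tau^4\sqrt{SAT}\log^3T\big).\tag{2}$$
Since $R_T\le T$, we may assume $M\xi\le1/8$. This gives $W\ge8192\,SA$, and hence $W\le2\sqrt{SAT}/m$ and $SA\le W\le T$. In Sections 4.1–4.4, hidden constants do not depend on $C_0$.

### 4.1 Drift and counts

Let $\mathcal F_k$ be the history at the start of round $k$. Note that $\pi_{k+1}$ is $\mathcal F_k$-measurable. Since $0\le Z_k\le2M$, one update changes each action probability by a factor within $e^{\pm1/(mW)}$. Comparing path probabilities gives:

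> **Drift.** The expectation of a fixed nonnegative function of a path with at most $m$ actions, from a fixed start, changes by a factor within $e^{\pm1/W}$ when $\pi_k$ is replaced by $\pi_{k+1}$.

Fix a reference state. Let $p_k$ be the law of $y_0$ in a round that starts there and uses $\pi_k$, and write $p_k(s)$ for its state marginal. The drift bound applies to $p_k$. Also, $p_k$ is within $\varepsilon$ of $\mu_{\pi_k}$, and of the law of $y_0$ from any other start.

Call an epoch *good* if, at its start,
$$\frac1{Wp_1(x)}\le\frac{12g(x)}\kappa\ \text{ for active }x,\qquad p_1(x)g(x)\le\frac{12\kappa}W\ \text{ for all }x.\tag{3}$$

**Lemma 2.** Each epoch after the first is good with probability at least $1-2/T^2$.

*Proof.* Let $\rho(x)$ be the sum, over the rounds of the previous epoch, of the conditional probabilities that $y_0=x$. Drift and mixing give, on every sample path,
$$Wp_1(x)/e-1\le\rho(x)\le eWp_1(x)+1.$$
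The usual exponential supermartingales give $\mathbb Ee^{n(x)-(e-1)\rho(x)}\le1$ and $\mathbb Ee^{(1-1/e)\rho(x)-n(x)}\le1$.

Let $L=3\ln T$. With probability at least $1-2SA/T^3$, every $x$ satisfies $\rho(x)/2-L\le n(x)\le2\rho(x)+L$, and therefore
$$Wp_1(x)/6-2L\le n(x)\le6Wp_1(x)+2L.$$
Take $\kappa\ge4L$. If $x$ is active, then $n(x)>\kappa$, so $n(x)\le12Wp_1(x)$. This is the first claim in (3). The second is immediate if $Wp_1(x)\le6\kappa$. Otherwise it follows from $n(x)\ge Wp_1(x)/12$. ∎

Through Section 4.4, fix a complete good epoch and condition on the history at its start. For large $C_0$, (3) has two consequences for active $x$:

- $p_k(x)\ge1/W$, so the mixing error $\varepsilon$ is at most $p_k(x)/W^2$.
- Each quantity of size $O(1/(Wp_1(x)))$ below is at most $g(x)$.

### 4.2 Holding the latest sample

Write $u\approx v$ if $e^{-4/W}v\le u\le e^{4/W}v$. In the next lemma, the means $q_j$ may vary arbitrarily.

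**Lemma 3.** Let $(\mathcal G_j)_{j\le J+1}$ be a filtration, with $J\le W$. Let $I_j\in\{0,1\}$ and $Y_j\ge0$ be $\mathcal G_{j+1}$-measurable. Let $\lambda_j\in(0,1]$ and $w_j,q_j\ge0$ be $\mathcal G_j$-measurable. Assume that all are bounded, and that
$$\mathbb E[I_j\mid\mathcal G_j]\approx\lambda_j,\quad\mathbb E[I_jY_j\mid\mathcal G_j]\approx\lambda_jq_j,\quad\lambda_{j+1}\approx\lambda_j,\quad w_{j+1}\approx w_j.$$
Suppose that constants $\lambda,w,q$ satisfy $\lambda/e\le\lambda_j\le e\lambda$, $w_j\le w$ and $\mathbb Eq_j\le q$, and that $W\lambda$ exceeds a sufficiently large absolute constant. Define
$$H_1=0,\quad H_{j+1}=(1-I_j)H_j+I_jY_j,\quad\mathcal H=\mathbb E\sum_{j\le J}w_jH_j,\quad\mathcal Q=\mathbb E\sum_{j\le J}w_jq_j.$$
Then:

1. $\mathbb EH_j\le9q$ for all $j\le J+1$.
2. $|\mathcal H-\mathcal Q|\lesssim wq/\lambda$.
3. $\mathcal H\le\big(1+O(1/(W\lambda))\big)\mathcal Q$.

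*Proof.* Part 1 follows by induction from $\mathbb EH_{j+1}\le(1-\lambda/3)\mathbb EH_j+3\lambda q$.

Put $v_j=w_j/\lambda_j$ and $v_{J+1}=v_J$. Then $v_{j+1}=(1+O(1/W))v_j$ on every sample path, and
$$\mathbb E[H_{j+1}\mid\mathcal G_j]=H_j+\lambda_j(q_j-H_j)+O\big(\lambda_j(q_j+H_j)/W\big).$$
Consequently
$$\mathbb E[v_{j+1}H_{j+1}-v_jH_j\mid\mathcal G_j]=w_j(q_j-H_j)+O\Big(\frac{w_j(q_j+H_j)}{W\lambda}\Big).$$
Summing over $j$ gives
$$\mathcal Q-\mathcal H=\mathbb E[v_{J+1}H_{J+1}]+O\Big(\frac{\mathcal Q+\mathcal H}{W\lambda}\Big).$$
The first term on the right is nonnegative, which gives part 3. By part 1, that term is $O(wq/\lambda)$, and $\mathcal Q+\mathcal H\le10Wwq$. This gives part 2. ∎

### 4.3 What the tables estimate

First we replace the true losses by the known functions $c_k$. Let $\bar\ell_k$ be the average of $\ell_t$ over round $k$.

**Lemma 4.**
$$\frac1m\,\mathbb E\sum_{t\in\text{epoch}}\big[\ell_t(x_t)-\mu^*(\ell_t)\big]\le\mathbb E\sum_k\big[p_k(c_k)-\mu^*(c_k)\big]+O(W\xi).$$

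*Proof.* Let $t$ lie in round $k\ge2$, and condition on $\mathcal F_{k-1}$. This determines both $\pi_{k-1}$ and $\pi_k$. If $\pi_{k-1}$ were used in both rounds, the law of $x_t$ would be within $\varepsilon$ of $p_{k-1}$. By drift,
$$\mathbb E[\ell_t(x_t)\mid\mathcal F_{k-1}]\le p_k(\ell_t)+O(1/W),\qquad\Pr(x_t=x\mid\mathcal F_{k-1})\approx p_k(x)\ \text{ for active }x.\tag{4}$$

For active $x$, apply Lemma 3 to $\Lambda_k(x)$, separately along $k=2,4,\dots$ and $k=3,5,\dots$. Use the filtration $\mathcal F_{k-1}$, rates $p_k(x)$, and means $\bar\ell_k(x)$. The hypotheses hold by (4) and drift.

With weights $1$, part 3 gives $\mathbb E\sum_k\Lambda_k(x)\le(1+g(x))\sum_k\bar\ell_k(x)$. Since $r(1+g)\le1$, the withheld fraction pays for this error:
$$\mathbb E\sum_kc_k(x)\le\sum_k\bar\ell_k(x).\tag{5}$$

With weights $p_k(x)$, part 2 gives $\mathbb E\sum_kp_k(x)(\bar\ell_k(x)-\Lambda_k(x))\lesssim1$. Also $\sum_kp_k(x)g(x)\lesssim\kappa$ by (3). Hence
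$$\mathbb E\sum_kp_k(x)\big(\bar\ell_k(x)-c_k(x)\big)\lesssim\kappa.\tag{6}$$

For inactive $x$ we have $c_k(x)=0$ and $g(x)=1$. Then (5) is trivial, and (6) follows from (3).

Average (5) under $\mu^*$, sum (6) over $x$, and use the first part of (4). Round 1 contributes at most $1$, and $\kappa SA=W\xi$. ∎

For a path $y_0,y_1,\dots$ that follows $\pi_k$, define
$$Q_k(x)=\mathbb E\Big[\sum_{i=0}^Nc_k(y_i)\,\Big|\,y_0=x\Big],\qquad f_k(s)=\mathbb E\Big[\prod_{i=0}^{N-1}\sigma(y_i)\,\Big|\,y_0\text{ has state }s\Big].$$
These expectations are over the path only. Thus $f_k(s)$ is the probability of surviving $N$ steps when each pair $x$ kills the path with probability $1-\sigma(x)$. Write $Pf_k(x)=\sum_{s'}P(s'\mid x)f_k(s')$.

**Lemma 5.** For every $x=(s,a)$,
$$\mathbb E\sum_kZ_k(x)\le\mathbb E\sum_k\big[Q_k(x)+Mf_k(s)Pf_k(x)\big],\tag{7}$$
$$\mathbb E\sum_k\pi_k(a|s)Z_k(x)\ge\mathbb E\sum_k\pi_k(a|s)\big[Q_k(x)+Mr(x)^2f_k(s)Pf_k(x)\big]-8NW\pi_1(a|s)g(x).\tag{8}$$

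*Proof.* We always have
$$\sum_k\pi_k(a|s)Q_k(x)\le eW(N+1)\pi_1(a|s).\tag{9}$$
If $x$ is inactive, then $Z_k(x)=r(x)=0$ and $g(x)=1$, so both claims follow.

Let $x$ be active. We apply Lemma 3 with the filtration $\mathcal F_k$. Throughout, $w_k$ is either identically $1$ or equal to $\pi_k(a|s)$.

*The table $B$.* Its entry at $x$ has rates $p_k(x)$ and means $Q_k(x)$. Part 3 gives
$$r(x)\,\mathbb E\sum_kB_k(x)\le\mathbb E\sum_kQ_k(x).$$
With weights $\pi_k(a|s)$, the error in part 2 is at most $g(x)W(N+1)\pi_1(a|s)$. By (9) and $(e+1)(N+1)\le8N$,
$$r(x)\,\mathbb E\sum_k\pi_k(a|s)B_k(x)\ge\mathbb E\sum_k\pi_k(a|s)Q_k(x)-8NW\pi_1(a|s)g(x).$$

*The table $F$.* Its entry at $s$ has rates $p_k(s)\ge p_k(x)$ and means $f_k(s)$. The drift bound applies to both $f_k(s)$ and $Pf_k(x)$, so we may use the weights $w_kPf_k(x)$. Parts 1 and 2 give $\mathbb EF_k(s)\lesssim f_1(s)$ and
$$\Big|\mathbb E\sum_kw_kPf_k(x)\big(F_k(s)-f_k(s)\big)\Big|\lesssim\frac{w_1f_1(s)Pf_1(x)}{p_1(x)}.$$

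*The table $G$.* Its entry at $x$ has rates $p_k(x)$ and means $F_k(s)Pf_k(x)$. These means have expectation $O(f_1(s)Pf_1(x))$. Part 2 gives
$$\Big|\mathbb E\sum_kw_k\big(G_k(x)-F_k(s)Pf_k(x)\big)\Big|\lesssim\frac{w_1f_1(s)Pf_1(x)}{p_1(x)}.$$

Put $\Psi=\mathbb E\sum_kw_kf_k(s)Pf_k(x)$. By drift, $\Psi\ge e^{-3}Ww_1f_1(s)Pf_1(x)$. So the last two errors together are at most $g(x)\Psi$, and
$$r(x)^2\,\Psi\le r(x)\,\mathbb E\sum_kw_kG_k(x)\le\Psi.$$
Multiplying by $M$ and adding the bounds for $B$ proves (7) and (8). ∎

### 4.4 The account covers the remaining error

Summed over actions and averaged under $\nu^*$, the error in (8) is $8N\nu^*(b)$ per round. This need not be small, since the comparator may spend its time where the learner rarely goes. The next lemma pays for it.

Define
$$u_k(s)=\sum_a\pi_k(a|s)r(s,a)^2Pf_k(s,a),\qquad\Gamma_k=\nu^*(f_ku_k)-\sum_{s,a}\mu^*(s,a)f_k(s)Pf_k(s,a).$$
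The quantity $M\Gamma_k$ is the deposit made in round $k$ to the account against $\pi^*$.

**Lemma 6.** On every sample path, $M\Gamma_k\ge8N\nu^*(b)-200M\xi$.

*Proof.* Drop the index $k$ from $f,u,\pi,\Gamma$. We have $1-\sigma\le2g+b$. Also $p_1(b)=p_1(g)\le12\xi$ by (3). Hence
$$\delta:=p_k(1-\sigma)+\varepsilon\le36e\,\xi+\varepsilon\le100\xi.$$
By mixing, $\mu_\pi(1-\sigma)\le\delta$. Likewise $\mathbb E[1-\sigma(y_N)]\le\delta$ for a path that follows $\pi$ from any state. Therefore
$$(1-b(s))u(s)=\mathbb E\Big[\prod_{i=0}^N\sigma(y_i)\,\Big|\,y_0\text{ has state }s\Big]\ge f(s)-\delta.$$
In particular $u\ge f-\delta$, and so
$$u=(1-b)u+bu\ge(1+b)f-2\delta.$$

Let $z_0,z_1,\dots$ be the stationary state chain of $\pi^*$, and put $\mathcal E=\mathbb E(f(z_1)-f(z_0))^2$. By stationarity,
$$\sum_{s,a}\mu^*(s,a)f(s)Pf(s,a)=\mathbb E[f(z_0)f(z_1)]=\nu^*(f^2)-\mathcal E/2.$$
Combining the last two displays,
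$$\Gamma\ge\nu^*(bf^2)+\mathcal E/2-2\delta.\tag{10}$$

Now let $U=\{s:f(s)\ge3/4\}$. A union bound gives $\nu_\pi(1-f)\le N\delta$. Since $M\xi\le1/8$,
$$\nu_\pi(U^c)\le4N\delta\le50N/M\le1/(8\tau).$$
Consider the event that $f(z_0)<1/2$ and the chain visits $U$ by time $\tau$. By Lemma 1, it has probability at least $\nu^*(f<1/2)/4$. On this event $f$ rises by at least $1/4$, so Cauchy–Schwarz gives
$$\sum_{i<\tau}\big(f(z_{i+1})-f(z_i)\big)^2\ge\frac1{16\tau}.$$
Taking expectations yields $\nu^*(f<1/2)\le64\tau^2\mathcal E$. Thus
$$\nu^*(b)\le4\nu^*(bf^2)+\nu^*(f<1/2)\le128\tau^2\big(\nu^*(bf^2)+\mathcal E/2\big).$$
Insert this in (10) and use $M=8N\cdot128\tau^2$. ∎

### 4.5 Summation

Let
$$D_k=\sum_s\nu^*(s)\sum_a\big(\pi_k(a|s)-\pi^*(a|s)\big)Z_k(s,a).$$
Consider a path that starts at $y_0\sim\mu^*$ and then follows $\pi_k$. Its pair $y_1$ has law $\nu^*(s)\pi_k(a|s)$. The sums defining $Q_k$ therefore telescope:
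$$\sum_{s,a}\nu^*(s)(\pi_k-\pi^*)(a|s)\,Q_k(s,a)=\mathbb Ec_k(y_{N+1})-\mu^*(c_k)\ge p_k(c_k)-\mu^*(c_k)-\varepsilon.$$

In a good epoch, weight (8) by $\nu^*(s)$, weight (7) by $\mu^*(s,a)$, sum over pairs, and subtract. This gives
$$\mathbb E\sum_kD_k\ge\mathbb E\sum_k\big[p_k(c_k)-\mu^*(c_k)-\varepsilon+M\Gamma_k-8N\nu^*(b)\big].$$
Lemmas 4 and 6 now yield
$$\frac1m\,\mathbb E\sum_{t\in\text{epoch}}\big[\ell_t(x_t)-\mu^*(\ell_t)\big]\le\mathbb E\sum_kD_k+O(WM\xi).\tag{11}$$

In any other complete epoch, (11) holds with error $3MW$, since $D_k\ge-2M$. By Lemma 2, the expected number of such epochs is at most $2$. An incomplete final epoch costs at most $mW$.

For $K$ loss vectors with entries in $[0,2M]$, exponential weights has regret at most $\ln A/\eta+\eta KM^2/2$ [14, Theorem 2.2]. Apply this at each state, over all $K\le T/m$ rounds of the complete epochs, and average under $\nu^*$:
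$$m\sum D_k\le2Mm^2W\ln A+\frac{TM}{4mW}.$$
Together with (1) and (11), this gives
$$R_T\lesssim Mm^2W\ln A+TM\xi.$$
Finally, use $mW\le2\sqrt{SAT}$, $A\le T$ and (2). This proves Theorem 1. ∎

## 5. Known transitions: proof of Theorem 2

When $P$ is known, no account is needed. We run mirror descent over stationary distributions, as in [4], with a denominator adapted from the delayed-feedback estimator of [15]. The dependence on $A+\tau$ arises because a state can persist for $\tau$ steps, while each action is drawn afresh.

We may assume $S(A+\tau)\le T$. Let $\Delta$ be the polytope of distributions $q$ on pairs that satisfy
$$\sum_aq(s',a)=\sum_xq(x)P(s'\mid x)\qquad\text{for all }s'.$$
Each $q\in\Delta$ is the stationary pair distribution of the policy $\pi[q](a|s)\propto q(s,a)$, taken to be uniform at states of zero mass.

**Algorithm.** Divide time into blocks of $N$ steps, and now let $\mathcal F_k$ be the history at the start of block $k$. Put
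$$v=NS(A+N),\qquad\eta=\sqrt{N\ln(SA)/(Tv)}.$$
Let $q_0=q_1$ be the maximum-entropy point of $\Delta$. In block $k$, play $\pi[q_{k-1}]$. After the block, set
$$q_{k+1}=\arg\min_{q\in\Delta}\big\{\eta\,q(\hat\ell_k)+\mathrm{KL}(q\|q_k)\big\}.$$
Here $\hat\ell_1=0$, and for $k\ge2$,
$$\hat\ell_k(x)=\sum_{t\in\text{block }k:\ x_t=x}\frac{\ell_t(x)}{\max\{d_t(x),q_k(x)\}},\qquad d_t(x)=\Pr(x_t=x\mid\mathcal F_{k-1}).$$
The policies of blocks $k-1$ and $k$ are both $\mathcal F_{k-1}$-measurable, so $d_t$ can be computed from $P$. Clearly
$$\mathbb E\hat\ell_k(x)\le\sum_{t\in\text{block }k}\ell_t(x).\tag{12}$$

**Second moment.** With $t,t'$ ranging over block $k$, and $0/0=0$, define
$$V_k(x)=\sum_t\frac{\mathbf 1\{x_t=x\}}{d_t(x)}+2\sum_{t<t'}\frac{\mathbf 1\{x_t=x_{t'}=x\}}{d_t(x)}.$$
Expanding the square shows that, for every $z\ge0$,
$$z\Big(\sum_{t:\,x_t=x}\frac1{\max\{d_t(x),z\}}\Big)^2\le V_k(x).\tag{13}$$
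Given the history through $t<t'$, the probability that $x_{t'}=(s,a)$ is at most $\pi[q_{k-1}](a|s)$. Hence
$$\mathbb E[V_k(s,a)\mid\mathcal F_{k-1}]\le N+N^2\pi[q_{k-1}](a|s).$$
It follows that $\mathbb E\sum_xV_k(x)\le v$. By (13), $\mathbb E\,q_k(\hat\ell_k^2)\le v$.

**Mirror descent.** The point $q_{k+1}$ is the KL projection onto $\Delta$ of the distribution proportional to $q_ke^{-\eta\hat\ell_k}$. Use the Pythagorean inequality and $e^{-z}\le1-z+z^2/2$ for $z\ge0$. For every $q\in\Delta$,
$$\eta\big(q_k(\hat\ell_k)-q(\hat\ell_k)\big)\le\mathrm{KL}(q\|q_k)-\mathrm{KL}(q\|q_{k+1})+\tfrac{\eta^2}2\,q_k(\hat\ell_k^2).\tag{14}$$
The Pythagorean inequality also gives $\mathrm{KL}(\mu^*\|q_1)\le\ln(SA)$.

Put $h_k=\|\sqrt{q_k}-\sqrt{q_{k-1}}\|_2$. The standard Hellinger inequalities say that $\mathrm{TV}(q_{k-1},q_k)\le h_k$ and $h_k^2\le\mathrm{KL}(q_{k-1}\|q_k)$. Taking $q=q_k$ in (14) shows that $\mathbb Eh_k^2\le\eta^2v$ for every $k$.

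**Bias.** We have $q_k(\hat\ell_k)=\sum_t\ell_t(x_t)\min\{1,q_k(x_t)/d_t(x_t)\}$. For $d>0$ and $z,z'\ge0$,
$$\min\{1,z/d\}-\min\{1,z'/d\}\le\frac{(z-z')^+}{\max\{d,z\}}\le\frac{2\sqrt z\,|\sqrt z-\sqrt{z'}|}{\max\{d,z\}}.$$
Apply this with $z=q_{k-1}(x_t)$ and $z'=q_k(x_t)$. Cauchy–Schwarz and (13) give
$$\sum_t\ell_t(x_t)-q_k(\hat\ell_k)\le\sum_t\Big(1-\frac{q_{k-1}(x_t)}{d_t(x_t)}\Big)^++2h_k\Big(\sum_xV_k(x)\Big)^{1/2}.\tag{15}$$
The last term has expectation at most $2\eta v$.

Given $\mathcal F_{k-1}$, the $t$-th summand on the right has mean $\mathrm{TV}(d_t,q_{k-1})$. The law of the first state of block $k$ is within $\varepsilon$ of the state marginal of $q_{k-2}$. Running $\pi[q_{k-1}]$ cannot increase the distance to its stationary distribution. Thus
$$\mathrm{TV}(d_t,q_{k-1})\le\varepsilon+h_{k-1}.$$
Since $N\le\sqrt v$, the right side of (15) has expectation at most $N\varepsilon+3\eta v$.

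**Summation.** Sum (14) with $q=\mu^*$, and use (1), (12) and (15). The first block and an incomplete last block cost at most $2N$. Therefore
$$R_T\le\frac{\ln(SA)}\eta+\frac{4\eta vT}N+O(N)\lesssim\sqrt{S(A+N)T\ln(SA)}+N.$$
Since $N\lesssim\tau\log T$ and $S(A+\tau)\le T$, Theorem 2 follows. ∎

## 6. Lower bound: proof of Theorem 3

We use the multiscale random walk of Dekel, Ding, Koren and Peres [11].

**The kernel.** Take the largest complete binary tree with at most $S$ nodes. It has $n\ge S/4$ leaves and depth $d\le\log_2S$. The process starts at the root, and unused states lead to the root.

At each step in the tree, the process returns to the root with probability $1/\tau$. Otherwise, at an internal node action 1 moves left and all other actions move right, and at a leaf the state is unchanged. Coupling the returns proves (M), since $(1-1/\tau)^\tau\le1/2$.

**Arms.** Define $J$ disjoint sets of pairs, called *arms*, and a number $L$:

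- If $A\ge\tau$, each leaf–action pair is an arm. Put $J=nA$ and $L=1$.
- If $A<\tau$, each leaf, with all its actions, is an arm. Put $J=n$ and $L=\tau$.

In both cases $J\ge24$ and $S(A+\tau)/8\le LJ\le T$.

For an arm $j$, let $i_t^j$ indicate that $x_t$ belongs to it, with $i_0^j=0$. Put
$$T_j=\sum_ti_t^j,\qquad C_j=\sum_t|i_t^j-i_{t-1}^j|.$$
Every learner satisfies $\sum_jT_j\le T$ and $\mathbb E\sum_jC_j\le4T/L$. When $L=\tau$, the second bound holds because leaving a leaf requires a return to the root.

The policy that heads for arm $j$ and then plays it spends at least $(T-d)(1-d/\tau)\ge T/2$ expected steps on that arm.

**Losses.** Put
$$D=\lfloor\log_2T\rfloor+1,\qquad\theta=\frac1{10D},\qquad\gamma=\frac1{140}\sqrt{\frac{LJ}{D^3T}}\le\frac14.$$
Let $t^-$ be $t$ minus the largest power of two dividing $t$. Define $\omega_0=0$ and $\omega_t=\omega_{t^-}+\zeta_t$, where the $\zeta_t$ are independent $\mathcal N(0,\theta^2)$ variables. Each $\omega_t$ is a sum of at most $D$ increments. Each step lies in at most $D$ of the intervals $(t^-,t]$, one for each power of two.

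In environment $j$, let $\ell_t(x)$ be
$$\tfrac12+\omega_t-\gamma\,\mathbf 1\{x\in\text{arm }j\},$$
clipped to $[0,1]$. Environment $0$ omits the last term. The probability that any clipping occurs is at most $2T\exp(-1/(32D\theta^2))\le2/T^3$.

**Information.** By Markov's inequality, some arm $j$ satisfies both $\mathbb E_0T_j\le3T/J$ and $\mathbb E_0C_j\le12T/(LJ)$. Fix this arm.

Let $O_t$ be the learner's loss before clipping, with $O_0=1/2$. Let $\mathbb P_0$ and $\mathbb P_j$ be the laws of $(x_t,O_t)_{t\le T}$ in the two environments. Given the past and $x_t$, the variable $O_t$ is Gaussian with variance $\theta^2$. Its mean is $O_{t^-}$ under $\mathbb P_0$, and $O_{t^-}-\gamma(i_t^j-i_{t^-}^j)$ under $\mathbb P_j$. The chain rule gives
$$\mathrm{KL}(\mathbb P_0\|\mathbb P_j)=\frac{\gamma^2}{2\theta^2}\,\mathbb E_0\sum_t|i_t^j-i_{t^-}^j|\le\frac{\gamma^2D}{2\theta^2}\,\mathbb E_0C_j\le\frac{600}{140^2}<\frac1{32}.$$
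By Pinsker's inequality, $\mathbb E_jT_j\le3T/J+T/8\le T/4$.

When no clipping occurs, the terms $\omega_t$ cancel between the learner and the comparator. The regret, averaged over the losses of environment $j$, is therefore at least
$$\frac{\gamma T}4-\frac4{T^2}=\Omega\Big(\frac{\sqrt{S(A+\tau)T}}{\log^{3/2}T}\Big).$$
Some fixed loss sequence attains at least this average. ∎

## References

1. V. Dani, T. P. Hayes. How to beat the adaptive multi-armed bandit. arXiv, February 2006.
2. E. Even-Dar, S. M. Kakade, Y. Mansour. Online Markov decision processes. *Mathematics of Operations Research* 34(3), 2009.
3. G. Neu, A. György, Cs. Szepesvári, A. Antos. Online Markov decision processes under bandit feedback. *IEEE Transactions on Automatic Control*, 2014. Preliminary version in NIPS 2010.
4. T. Dick, A. György, Cs. Szepesvári. Online learning in Markov decision processes with changing cost sequences. ICML 2014.
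5. M. Ghasemi, A. Hashemi, H. Vikalo, U. Topcu. No-regret learning with high-probability in adversarial Markov decision processes. UAI 2021.
6. Y. Dai, H. Luo, L. Chen. Follow-the-perturbed-leader for adversarial Markov decision processes with bandit feedback. NeurIPS 2022.
7. A. Kulkarni, K. Nguyen, W. Chang, Y. Dai. Introducing feedback delays to non-delayed adversarial MDPs: optimal √S and √K dependencies in tabular and linear AMDPs. arXiv:2611.17214.
8. O. Levy, A. Rosenberg, A. Cohen, Y. Mansour. Improved regret in adversarial MDPs via model-free self-normalized policy optimization. arXiv:2611.36067.
9. M. Li, T. Tsuchiya. Minimax optimal regret bound for adversarial MDPs with unknown transitions. arXiv:2611.36511.
10. M. Zhang. B²OMD: near-optimal regret guarantee for adversarial MDPs with unknown transitions and bandit feedback. arXiv:2611.38473.
11. O. Dekel, J. Ding, T. Koren, Y. Peres. Bandits with switching costs: $T^{2/3}$ regret. STOC 2014.
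12. H. Luo, C.-Y. Wei, C.-W. Lee. Policy optimization in adversarial MDPs: improved exploration via dilated bonuses. NeurIPS 2021.
13. C.-Y. Wei, H. Luo. More adaptive algorithms for adversarial bandits. COLT 2018.
14. N. Cesa-Bianchi, G. Lugosi. *Prediction, Learning, and Games.* Cambridge University Press, 2006.
15. T. Jin, T. Lancewicki, H. Luo, Y. Mansour, A. Rosenberg. Near-optimal regret for adversarial MDP with delayed bandit feedback. NeurIPS 2022.
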